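# A short proof of the Kaltenbacher–Rundell convergence theorem for recovering a conductivity and a reaction term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaltenbacher and Rundell proposed an iteration that recovers $a(x)$ and $f(u)$ in $u_t-(au_x)_x=f(u)+r$ from two final-time profiles. We give a short proof of their contraction estimate, in their function spaces. It uses a Neumann series, a compact perturbation, the energy inequality and one Schauder estimate. We also show that the linear operator inverted in each step is never onto and need not be one-to-one, so its inverse must be read as a generalized inverse.

## 1. The problem and the known result

Let $I=[0,L]$ and $Q=I\times[0,T]$. For a pair $c=(a,f)$, let $u$ solve
$$
u_t-(au_x)_x=f(u)+r^u(x,t),\qquad u(\cdot,0)=0,\qquad a\,\partial_nu+\gamma^uu=0\ \text{ on }\partial I. \tag{1}
$$
Let $v$ solve the same problem with $r^v,\gamma^v$. At each endpoint $\gamma$ is any real number, or $\infty$ for the Dirichlet condition. The exact pair $c_*=(a_*,f_*)$ has states $u_*,v_*$, and the data are
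$$g=u_*(\cdot,T),\qquad h=v_*(\cdot,T).$$
Put
$$
\mathbb M(a,f)=\big((ag')'+f(g),\ (ah')'+f(h)\big),\qquad
\mathbb F(c)=(u_t-r^u,\ v_t-r^v)\big|_{t=T}.
$$
Then $\mathbb Mc_*=\mathbb F(c_*)$. The iteration $c\mapsto c^+$ of Kaltenbacher and Rundell [1] is
$$
\mathbb Mc^+=\mathbb F(c),\qquad c^+\in c_*+X. \tag{2}
$$
Here $J=g(I)$, $\beta\in[0,1]$, and
$$
X=\{(a,f)\in C^{3,\beta}(I)\times C^{2,\beta}(J):\ a(L)=0,\ \ f=f'=0\text{ at }g(0)\text{ and }h(0)\}.
$$
We write $Y=C^{2,\beta}(I)^2$ and $B_\rho=\{c\in c_*+X:\|c-c_*\|_X\le\rho\}$.

The main theorem of [1], Theorem 2.3, concerns data satisfying (H1) below. It says that if the exact states have small time derivative, then the iteration maps some $B_\rho$ into itself and reduces the distance to $c_*$ by a factor $q<1$. I know of no other proof. The later papers [2, 3] treat different unknowns. The time-trace results of [1] are not considered here.

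**What is simpler.** The proof in [1] has two steps, and we shorten both.

* To invert $\mathbb M$, [1] eliminates $a$ by integration and differentiates three times. It treats the resulting integro-functional equation by Fredholm and Volterra arguments, upgrades to Hölder norms, and then estimates $a$ separately. We discard compact terms at the outset. What remains is triangular, and no analysis of the kernel is needed.
* To estimate $\mathbb F$, [1] uses two Schauder estimates, each followed by an absorption argument. We put the *perturbed* coefficients in the differential operator. The source is then proportional to the small quantity, so nothing has to be absorbed. No compatibility conditions at $t=0$ arise.

The two-step plan, and the observation that the slope condition gives a contraction at the level of $f''$, are due to [1].

**A necessary correction.** Proposition 1 of [1] asserts that $\mathbb M:X\to Y$ is bijective. This is false. Section 4 shows that, under all the hypotheses, (2) can have no solution or infinitely many. So the literal claim that (2) defines a map on $B_\rho$ cannot be proved. We prove the theorem for a map that is defined on all of $B_\rho$ and solves (2) whenever (2) is solvable. It therefore equals the map of [1] wherever that map is defined.

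## 2. Statement

Let $\|\cdot\|$ be the norm of $L^2(I)$. For non-integer $\sigma>0$, let $|\cdot|_\sigma$ be the norm of the parabolic Hölder space $C^{\sigma,\sigma/2}(Q)$.

Put $s=\beta$ if $0<\beta<1$. For $\beta\in\{0,1\}$ the Schauder theorem used in [1] is unavailable. We cover these cases by taking $s=\beta+\frac12$, which asks slightly more of the exact solution and leaves $X$ unchanged.

**(H1)** $g,h\in C^{4,\beta}(I)$, $g(0)=0$, and $0<h'\le\kappa g'$ on $I$ for some $\kappa\in(0,1)$. The interval $J$ contains the ranges of $u_*$ and $v_*$, and in particular $h(I)$.

**(H2)** $a_*\in C^{3,\beta}(I)$ is positive and $f_*\in C^{2+s}(J)$. The functions $u_*,v_*,u_{*t},v_{*t}$ have $|\cdot|_{2+s}$-norm at most some $\Lambda<\infty$.

Perturbed states may leave $J$. We therefore extend functions from $J$ to $\mathbb R$ by a fixed linear operator: subtract the chord, reflect to high order, cut off, and add the chord back. The Hölder norms of $f'$ on $\mathbb R$ are then controlled by the corresponding norms on $J$.

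For either experiment, let $V\subset H^1(I)$ consist of the functions vanishing at the Dirichlet ends, and set
$$
E_c(\varphi)=\int_I\big(a\varphi'^2-(\sup f')\varphi^2\big)\,dx+\sum_{\text{Robin ends}}\gamma\varphi^2 .
$$
Call the problem *dissipative* if $E_{c_*}$ is $H^1$-coercive on $V$ for both experiments.

A *generalized inverse* of $\mathbb M$ is a bounded linear map $R:Y\to X$ with $\mathbb MR\mathbb M=\mathbb M$.

**Theorem.** *Assume* (H1) *and* (H2). *Then $\mathbb M$ has a generalized inverse. Let $R$ be any one, and put*
$$
\mathbb T(c)=c_*+R\big(\mathbb F(c)-\mathbb F(c_*)\big),\qquad \varepsilon=|u_{*t}|_{2+s}+|v_{*t}|_{2+s}.
$$
*There are $\rho,C>0$, depending only on $c_*,I,J,\beta,\gamma^u,\gamma^v,\Lambda,T$, such that the following hold.*

**(a)** *For every $c\in B_\rho$, the pair $\mathbb T(c)$ solves* (2) *if* (2) *is solvable, and*
$$
\|\mathbb T(c)-\mathbb T(c_*)\|_X\le q\,\|c-c_*\|_X,\qquad q=C\|R\|\,\varepsilon. \tag{3}
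$$
*If $\varepsilon$ is so small that $q<1$, then $\mathbb T$ maps $B_\rho$ into itself and its iterates converge geometrically to $c_*$.*

**(b)** *If also $|u_{*t}|_{2+s'},|v_{*t}|_{2+s'}\le\Lambda$ for some non-integer $s'>s$, then $q<1$ as soon as $u_{*t},v_{*t}$ are small enough in the supremum norm. In particular, smallness in $C^{0,\beta}$ suffices.*

**(c)** *In the dissipative case, $\rho$, $C$ and both smallness thresholds are independent of $T\ge1$.*

If $\mathbb M$ is one-to-one, then $R\mathbb M=\mathrm{Id}$, so
$$\mathbb T(c)=c+R(\mathbb F(c)-\mathbb Mc).$$
This formula does not involve $c_*$. Every pair in $B_\rho$ that fits the data is then a fixed point, and so equals $c_*$ when $q<1$. Section 5 gives criteria for injectivity.

**Comparison with the hypotheses of [1].**

* We do not need the assumption $f_*(0)=0$.
* Conditions that [1] states for $u$ and uses also for $v$ are stated here for both. (H2) makes explicit the smoothness of the exact solution, which [1] leaves implicit.
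* In [1] the hypothesis on $h$ reads $h\in C^4$. The class $C^{4,\beta}$ is what makes $\mathbb M$ map into $Y$, as claimed there. It follows from the equation at $t=T$ when $r^v(\cdot,T)\in C^{2,\beta}$.
* The statement in [1] asks for smallness in $C^{0,\beta}$, whereas the estimate derived there contains a $C^{2,\beta}$ norm. Part (a) corresponds to the latter. Part (b) gives the former, with a threshold depending on a smoothness bound.
* Part (c) is new. It matters because $g=\int_0^Tu_{*t}\,dt$, so for given data $\varepsilon$ can be small only when $T$ is large.

## 3. Proof

**Lemma 1.** *The operator $\mathbb M:X\to Y$ is Fredholm, of index at most $-2$.*

*Proof.* Let $X_0\supset X$ be defined by the conditions $a(L)=f(0)=f'(0)=0$ alone. Let $Z=C^{2,\beta}(I)\times C^{0,\beta}(I)$. The map
$$
D:Y\to Z,\qquad D(p_1,p_2)=\Big(\frac{p_1}{g'},\ \Big(\frac{p_1}{g'}-\frac{p_2}{h'}\Big)''\Big)
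$$
is onto and has a two-dimensional kernel. Since $(f(g)/g')'=f'(g)+f(g)(1/g')'$, we have $D\mathbb M=N+K$, where
$$
\begin{aligned}
N(a,f)&=\Big(a'+\frac{f(g)}{g'},\ \ g'f''(g)-h'f''(h)\Big),\\
K(a,f)&=\Big(\frac{ag''}{g'},\ \ \Big[\frac{ag''}{g'}-\frac{ah''}{h'}\Big]''+\Big[f(g)\Big(\frac1{g'}\Big)'-f(h)\Big(\frac1{h'}\Big)'\Big]'\Big).
\end{aligned}
$$
The operator $K$ is bounded from $C^{2,\beta}(I)\times C^{1,\beta}(J)$ to $Z$. Hence it is compact on $X_0$.

Put $\phi=h\circ g^{-1}:J\to J$ and $Pj=\phi'\cdot(j\circ\phi)$. The second component of $N$ is $g'\cdot(f''-Pf'')\circ g$. Since $0<\phi'\le\kappa$,
$$
\|Pj\|_\infty\le\kappa\|j\|_\infty,\qquad [Pj]_\beta\le\kappa[j]_\beta+[\phi']_\beta\|j\|_\infty .
$$
So $\|P\|<1$ for the norm $\|j\|_\infty+\eta[j]_\beta$ on $C^{0,\beta}(J)$, if $\eta>0$ is small. The Neumann series recovers $f''$, and hence $f$, from the second component of $N$. Integrating the first component from $L$ then recovers $a$. Thus $N:X_0\to Z$ is an isomorphism.

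It follows that $D\mathbb M$ is Fredholm of index $0$ on $X_0$, so $\mathbb M$ is Fredholm of index $-2$ there. Finally, $X$ is closed and of finite codimension in $X_0$. ∎

We next recall two standard estimates. Let $c\in B_\rho$ and let $p\le\sup f'$ be bounded. Consider a weak solution $y\in L^2(0,T;V)\cap H^1(0,T;V')$ of
$$
y_t-(ay_x+G)_x=py+H,\qquad (ay_x+G)\,n+\gamma y=0\ \text{ on }\partial I, \tag{4}
$$
where $n=\pm1$ is the outer normal.

*Energy estimate.* For small $\rho$, the trace inequality gives $\nu>0$ and $\omega\ge0$ such that
$$E_c(\varphi)\ge\nu\|\varphi\|_{H^1}^2-\omega\|\varphi\|^2\qquad(\varphi\in V,\ c\in B_\rho).$$
In the dissipative case we can take $\omega=0$. This fixes $\rho$. Testing (4) with $y$ gives
$$
\tfrac{d}{dt}\|y\|^2\le(2\omega-\nu)\|y\|^2+\nu^{-1}\big(\|G\|^2+\|H\|^2\big). \tag{5}
$$
Hence, if $y(0)=0$,
$$
\sup_t\|y\|\le C\sup_t\big(\|G\|+\|H\|\big), \tag{E}
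$$
and $C$ is independent of $T$ when $\omega=0$.

*Schauder estimate, local in time* [4, Ch. IV, Theorems 5.2, 5.3 and 10.1; Ch. III for weak solutions]:
$$
\|y(T)\|_{C^{2+s}(I)}\le C\Big(|G|_{1+s}+|H|_s+\sup_{T/2\le t\le T}\|y(t)\|\Big). \tag{S}
$$
Here $C$ depends only on $L,s,\gamma,\min(T,1)$, a positive lower bound for $a$, and upper bounds for $\|a\|_{C^{1+s}}$ and $|p|_s$. This form follows in the usual way by cutting $y$ off in time near $T$: the $L^2$ theory gives Hölder continuity, and Schauder theory raises the exponent to $2+s$.

**Lemma 2.** *For $c\in B_\rho$ we have $\|\mathbb F(c)-\mathbb F(c_*)\|_Y\le C\varepsilon\|c-c_*\|_X$.*

*Proof.* We treat $u$; the proof for $v$ is the same. As $f$ is globally Lipschitz, (1) has a unique solution $u\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$. By (H2), $r^u_t$ is continuous, so $f(u)+r^u\in H^1(0,T;L^2)$. Differentiating Duhamel's formula shows that $u_t$ is a weak solution of the differentiated equation, with initial value $f(0)+r^u(\cdot,0)$.

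Write
$$
(\hat a,\hat f)=c-c_*,\qquad d=\|c-c_*\|_X,\qquad e=u-u_*,\qquad z=e_t,\qquad w=u_{*t},
$$
$$
m=f'(u)-f_*'(u_*)=\hat f'(u)+e\int_0^1f_*''(u_*+\theta e)\,d\theta. \tag{6}
$$
Subtracting the equations for $u$ and $u_*$, and then those for $u_t$ and $w$, gives
$$
\begin{aligned}
e_t-(ae_x+\hat a\,u_{*x})_x&=\Big(\int_0^1f'(u_*+\theta e)\,d\theta\Big)e+\hat f(u_*),\\
z_t-(az_x+\hat a\,w_x)_x&=f'(u)\,z+mw .
\end{aligned} \tag{7}
$$
Both equations, with their boundary conditions, have the form (4). Also $e(0)=0$ and $z(0)=\hat f(0)=0$.

Apply (E) to $e$, then use (6), then apply (E) to $z$. This gives, for all $t$,
$$
\|e\|\le Cd,\qquad \|m\|\le Cd,\qquad \|z\|\le C\varepsilon d .
$$
The first equation in (7) now gives $\|(ae_x)_x\|\le Cd$. Hence
$$
\|e(t)\|_{H^2}\le Cd,\qquad \|e(t)-e(t')\|\le Cd\,|t-t'|.
$$
These two bounds imply $|e|_{3/2}\le Cd$. Indeed, $H^2(I)\subset C^{3/2}(I)$, and $\psi=e(t)-e(t')$ satisfies the interpolation inequalities
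$$
\|\psi\|_\infty\le C\|\psi\|^{3/4}\|\psi\|_{H^2}^{1/4},\qquad \|\psi'\|_\infty\le C\|\psi\|^{1/4}\|\psi\|_{H^2}^{3/4}.
$$
Since $s\le\min(\frac32,1+\beta)$, composition gives $|f'(u)|_s\le C$, and (6) gives $|m|_s\le Cd$. Now (S) yields
$$
\|z(T)\|_{C^{2,\beta}}\le C\big(|\hat a\,w_x|_{1+s}+|mw|_s+\varepsilon d\big)\le C\varepsilon d.\qquad∎
$$

**Proof of the Theorem.** By Lemma 1, the kernel and range of $\mathbb M$ are closed and complemented. Projecting onto the range, and then inverting $\mathbb M$ on a complement of the kernel, gives a generalized inverse.

Equation (2) says that $\mathbb M(c^+-c_*)=\mathbb F(c)-\mathbb F(c_*)$. If it is solvable, then $\mathbb MR\mathbb M=\mathbb M$ shows that $\mathbb T(c)$ solves it. Lemma 2 gives (3). Since $\mathbb T(c_*)=c_*$, part (a) follows.

Part (b) follows from the interpolation inequality
$$|w|_{2+s}\le C\,|w|_{2+s'}^{1-\theta}\,\|w\|_\infty^{\theta},\qquad \theta=\frac{s'-s}{2+s'}.$$

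For $T\ge1$, dependence on $T$ enters only through (E), and it disappears when $\omega=0$. This proves (c). ∎

The proof is complete. The remaining sections justify the formulation of the theorem.

## 4. Why a generalized inverse is needed

**The hypotheses can be met.** Take any profiles $g,h$ as in (H1). Put
$$a_*=1,\qquad f_*(y)=-\lambda y,\qquad u_*=tg/T,\qquad v_*=th/T.$$
Choose $\gamma^u,\gamma^v$ so that $g,h$ satisfy the boundary conditions, and define $r^u,r^v$ by (1). For large $\lambda>0$ the problem is dissipative. Moreover $\Lambda$ is independent of $T\ge1$, and $\varepsilon=O(1/T)$. So $q<1$ for large $T$.

Both examples below use this construction. They therefore occur with $\varepsilon$ arbitrarily small.

**Example 1: no solution.** Let $L=1$, $g=x$ and $h=x/2$. Both experiments have the boundary conditions $u(0,t)=0$ and $u_x(1,t)=u(1,t)$. The sources are $r^u=2r^v=x(1+\lambda t)/T$. Take $c=(1,f_*-\eta y^2)$ with any $\eta>0$.

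By comparison and the strong maximum principle,
$$0\le v<u\le u_*\quad\text{and}\quad u_t>0\qquad(0<x<1,\ t>0).$$
Comparison holds for every real $\gamma$, as one sees by testing with the negative part. The function $\zeta=2v_t-u_t$ vanishes at $t=0$, satisfies the boundary conditions, and solves
$$
\zeta_t-\zeta_{xx}-f'(v)\zeta=2\eta(u-v)u_t>0 .
$$
Hopf's lemma gives $\zeta_x(0,T)>0$.

On the other hand, twice the second equation of (2) minus the first reads
$$2f^+(x/2)-f^+(x)=\zeta(x,T).$$
The left side has derivative $0$ at $x=0$. So (2) has no solution, although $c\to c_*$ as $\eta\to0$.

**Example 2: infinitely many solutions.** On $[0,1]$ put
$$
\phi(y)=\frac y2+\frac{y^4}{16},\qquad A(y)=\frac{(1+y^3/8)^2}{1+2y^3},\qquad \Pi(y)=\prod_{n\ge0}A\big(\phi^{\circ n}(y)\big).
$$
This is the classical product solution of $\Pi=A\cdot(\Pi\circ\phi)$; see [5]. The iterates $\phi^{\circ n}$ tend to $0$ geometrically on a complex neighbourhood of $[0,1]$. So $\Pi$ is analytic and positive on $[0,1]$. The function $f=y^2\Pi$ satisfies
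$$f\circ\phi=\tfrac14(1+2y^3)f.$$

Solve $g'=\Pi(g)/3$ with $g(0)=0$, and define $L$ by $g(L)=1$. Put $h=\phi(g)$ and $a=(1-g^3)/g'$. Then $h'/g'=\frac12+\frac14g^3\le\frac34$, so (H1) holds, and $(a,f)\in X$. Finally,
$$
\begin{aligned}
(ag')'&=-3g^2g'=-f(g),\\
(ah')'&=\big(\tfrac12-\tfrac14g^3-\tfrac14g^6\big)'=-\tfrac14(1+2g^3)f(g)=-f(h).
\end{aligned}
$$
Thus $\mathbb M(a,f)=0$, and (2) has a line of solutions at $c=c_*$.

The injectivity argument in [1, Lemma 2.2] breaks down because its equation contains both $\int_0^x$ and $\int_x^L$, and so is not of Volterra type.

## 5. When the inverse is a true inverse

By (H1), $g-h$ is strictly increasing and has exactly one zero $x_0\in I$. Such a crossing point is also used in [3]. Put $y_0=g(x_0)$, $k=h'/g'$, and
$$\tilde X=\{(a,f)\in C^{3,\beta}(I)\times C^{2,\beta}(J):f'(y_0)=0\}.$$

**Proposition.** *Assume* (H1) *and* (H2).

1. *If $(a,f)\in\tilde X$, $a(x_0)=0$ and $\mathbb M(a,f)=0$, then $(a,f)=0$. So knowing the two numbers $a_*(x_0)$ and $f_*'(y_0)$ always removes the kernel.*
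2. *If $h(0)=0$ and $(k'(0),k''(0))\ne(0,0)$, then $\mathbb M$ is one-to-one on $X$.*
3. *If $(1-k)k''+2k'^2\ne0$ at $x_0$, then $\mathbb M:\tilde X\to Y$ is an isomorphism. Thus* (2), *with $\tilde X$ in place of $X$, is uniquely solvable. In the dissipative case this iteration satisfies* (3) *on a ball in $c_*+\tilde X$, with $q=C(\varepsilon+e^{-\nu T/4})$ and $C$ independent of $T\ge1$.*

*Proof.* With $W=ag'$, the equation $\mathbb M(a,f)=0$ reads
$$
W'=-f(g),\qquad k'W=kf(g)-f(h). \tag{8}
$$

1. At $x_0$, (8) gives $f(y_0)=0$. Let $J_\tau=J\cap[y_0-\tau,y_0+\tau]$ and $\mu(\tau)=\max_{J_\tau}|f''|$. On $J_\tau$, both $f$ and $f'$ are bounded by $C\int_0^\tau\mu$. By the first equation of (8), so are $a,a',a''$ on $g^{-1}(J_\tau)$. Since $\phi=h\circ g^{-1}$ maps $J_\tau$ into itself, the second component of $(N+K)(a,f)=0$ gives
$$(1-\kappa)\mu(\tau)\le C\int_0^\tau\mu.$$
Gronwall's inequality gives $f=0$, and then $a=0$.

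2. Here $x_0=0$. For a kernel element in $X$, (8) gives $k'W=O(x^2)$. This forces $W(0)=0$, and part 1 applies.

3. The spaces $X_0$ and $\tilde X$ have codimensions $3$ and $1$ in $C^{3,\beta}\times C^{2,\beta}$. So $\mathbb M$ has index $0$ on $\tilde X$. At $x_0$, the second equation of (8) and its derivative give
$$k'W+(1-k)f(y_0)=0,\qquad k''W-2k'f(y_0)=0.$$
The determinant is nonzero, so $W(x_0)=0$. Part 1 gives injectivity, and hence bijectivity.

   The proof of Lemma 2 used the constraints defining $X$ only to obtain $z(0)=0$. Now $\|z(0)\|\le Cd$, and (5) gives $\|z(t)\|\le C(\varepsilon+e^{-\nu t/2})d$. The rest of that proof is unchanged. ∎
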